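\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{algo}[theo]{Algorithm}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\newcommand{\Q}{\overline{\mathbb Q}}
\newcommand{\kk}{\mathbf k}
\newcommand{\FF}{\mathbf F}
\newcommand{\f}{\mathbf f}
\newcommand{\g}{\mathbf g}
\newcommand{\D}{\mathcal D}
\newcommand{\Orb}{\mathcal O}
\newcommand{\ext}{{\textstyle\bigwedge}}
\DeclareMathOperator{\Exc}{Exc}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\adj}{adj}

\title[Mahler's method at all algebraic points]
{Mahler's method at all algebraic points:\\ exceptional sets and algorithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the sets of algebraic points at which an irrational
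$q$-Mahler function can take algebraic values: they are exactly the unions of
a finite set and of finitely many backward orbits of a map $z\mapsto z^{q^s}$.
The points at which several Mahler functions lose linear or algebraic
independence form sets of the same kind. We give an algorithm that computes
these sets, and thus settles questions of transcendence at all algebraic points
at once. It calls on the recently announced solution of Skolem's problem, and
we prove that this is unavoidable. Whether the sets are finite is decided
without it. At a prescribed point, we show that transcendence and linear
relations can be determined in deterministic polynomial time, and we extend
this to several points and bases.
\end{abstract}

\maketitle

\section{Introduction}

Fix an integer $q\geq2$ and write $\sigma$ for the substitution
$z\mapsto z^q$. A series $f\in\Q[[z]]$ is a \emph{$q$-Mahler function} when
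$1,f,\sigma f,\sigma^2f,\ldots$ are linearly dependent over $\Q(z)$. These
functions are the coordinates of the column vectors $\f\in\kk[[z]]^n$, with
$\kk\subset\mathbb C$ a number field, that satisfy a system
\begin{equation}\label{sys}
\f(z)=A(z)\f(z^q),\qquad A\in\mathrm{GL}_n(\kk(z)).
\end{equation}
Write $A=B/b$, where $B$ and the scalar $b$ are polynomial, and put
$\nu=\ord_0b$. For $k>\nu$, the terms in $z^{k+\nu}$ of $b\f=B\sigma\f$ express
the $k$th coefficient of $\f$ through the earlier ones. A Mahler function will
therefore be given by $q$, $\kk$, $B$, $b$, the truncation
$\f\bmod z^{\nu+1}$, and the index of a coordinate. A scalar equation is
replaced by its companion system.

For a square matrix $A$ we put $A_k=A\,\sigma(A)\cdots\sigma^{k-1}(A)$. Let
$\D=\{\alpha\in\Q:0<|\alpha|<1\}$. A point $\alpha\in\D$ is \emph{regular} if
$A$ is defined and invertible at $\alpha^{q^k}$ for all $k\geq0$. We shall use
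the following known facts.

\begin{itemize}
\item The vector $\f$ is meromorphic in the unit disc and is defined at regular
points. The field extension $\Q(z)(\f)/\Q(z)$ is regular \cite[\S2]{AF17}.

\item \emph{Lifting theorem} (\cite{Ph}, \cite[Th.~1.4, Cor.~1.5]{AF17},
refining \cite{Ni}). Let $\alpha$ be regular. Every polynomial over $\Q$ that
vanishes at $\f(\alpha)$ is of the form $P(\alpha,X)$, where $P\in\Q[z,X]$ and
$P(z,\f)=0$. If the coordinates of $\f$ are linearly independent over $\Q(z)$,
those of $\f(\alpha)$ are linearly independent over $\Q$.

\item If $\gamma\neq0$ has degree at most $D$ and is not a root of unity, then
by \cite{BM} its absolute logarithmic height satisfies
\begin{equation}\label{height}
h(\gamma)\geq(6D)^{-3}.
\end{equation}
\end{itemize}

Adamczewski and Faverjon \cite{AF18} gave an algorithm that decides whether
$f(\alpha)$ is transcendental, for a given $f$ and \emph{one given}
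$\alpha\in\D$. More generally, it finds the linear relations between values of
$q$-Mahler functions at $\alpha$. Algebraic relations at a given point are
discussed in \cite[\S3]{AF24}. For $E$-functions one can do more. Only finitely
many algebraic points are exceptional, and they can all be listed, by the
algorithms of Adamczewski and Rivoal \cite{AR} and of Fischler and Rivoal
\cite{FR}. For a Mahler function, the exceptional set
\[
\Exc(f)=\{\alpha\in\D: f\text{ is defined at }\alpha
\text{ and }f(\alpha)\in\Q\}
\]
can be infinite even when $f$ is irrational \cite{AF17}. The lifting theorem
confines it to the iterated $q$th roots of finitely many numbers, but does not
say which of these roots occur. Our main purpose is to determine this set.

Call $\mathcal E\subset\D$ \emph{$q$-arithmetic} if there are an integer
$s\geq1$ and finite, possibly empty, sets $F,\Gamma\subset\D$ such that
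\begin{equation}\label{arith}
\mathcal E=F\cup\{\alpha\in\D:\alpha^{q^{sk}}\in\Gamma
\text{ for some }k\geq0\}.
\end{equation}
To \emph{compute} $\mathcal E$ means to produce such $s$, $F$ and $\Gamma$.

\begin{theo}\label{thm:char}
A subset of $\D$ is the exceptional set of an irrational $q$-Mahler function
if and only if it is $q$-arithmetic.
\end{theo}

\begin{algo}\label{algo:exc}
Given a $q$-Mahler function $f$, one can decide whether it is rational and, if
it is not, compute $\Exc(f)$.
\end{algo}

The same can be done for linear and for algebraic independence. Let
$f_1,\ldots,f_r$ be $q$-Mahler functions. Let $\rho$ be the dimension of their
span and $\kappa$ their transcendence degree, both over $\Q(z)$. At a point
$\alpha\in\D$ where they are all defined, let $\rho(\alpha)$ and
$\kappa(\alpha)$ be the corresponding numbers for
$f_1(\alpha),\ldots,f_r(\alpha)$ over $\Q$. Specializing relations gives
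$\rho(\alpha)\leq\rho$ and $\kappa(\alpha)\leq\kappa$. The next statement
therefore describes these two functions of $\alpha$ completely.

\begin{algo}\label{algo:all}
The set of points of $\D$ at which some $f_i$ has a pole, and the sets
\[
\mathcal L_t=\{\alpha:\rho(\alpha)<t\}\quad(1\leq t\leq\rho),\qquad
\mathcal A_t=\{\alpha:\kappa(\alpha)<t\}\quad(1\leq t\leq\kappa),
\]
are $q$-arithmetic. One can compute $\rho$, $\kappa$ and all these sets.
\end{algo}

These two algorithms use the effective Skolem--Mahler--Lech theorem:
\begin{itemize}
\item[(S)] \emph{The set of zeros of a linear recurrence sequence of rational
numbers is the union of a finite set and of finitely many arithmetic
progressions, all of which can be computed.}
\end{itemize}
The shape of the zero set is classical, and the progressions were made
effective by Berstel and Mignotte \cite{BeM}. The computation of the finite
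set, which amounts to Skolem's problem, is \cite[Th.~1.1]{Sk}; see also
\cite{Ba}. Since these two preprints are very recent, we stress that they serve
only to compute the finite sets $F$ and the set of poles.
Theorem~\ref{thm:char} and the first assertion of Algorithm~\ref{algo:all} do
not depend on them. Neither does the computation of $s$ and $\Gamma$ for
$\Exc(f)$, $\mathcal L_t$ and $\mathcal A_t$, which decides whether these sets
are finite. Conversely, Proposition~\ref{prop:skolem} shows that
Algorithm~\ref{algo:exc} implies (S).

We also improve the algorithms of \cite{AF18} at prescribed points. They use a
number of Taylor coefficients that is at least exponential in the order of the
system. Let $N$ denote the bit size of the input. Here bases are written in
binary, polynomials are written densely, and all algebraic data lie in one
number field $\kk$, given by the minimal polynomial and an isolating rectangle
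of a generator.

\begin{algo}\label{algo:fast}
For $1\leq i\leq r$, let $f_i\in\kk[[z]]$ be a $q_i$-Mahler function and let
$\alpha_i\in\kk\cap\D$. One can decide whether each $f_i$ is defined at
$\alpha_i$ and, if so, compute a basis of the $\Q$-linear relations between
$1,f_1(\alpha_1),\ldots,f_r(\alpha_r)$, in deterministic time
\begin{itemize}
\item $N^{O(1)}$ if $\alpha_1=\cdots=\alpha_r$;
\item $N^{O(\log q)}$ in general, where $q=\max q_i$.
\end{itemize}
The implied constants are absolute.
\end{algo}

In particular, the transcendence of $f(\alpha)$ is decidable in polynomial
time. For distinct points the exponent $\log q$ has the right order, because
the output can be that long (Remark~\ref{rem:long}).

Relations between functions are treated in Section~\ref{sec:fun}.
Section~\ref{sec:orbit} contains the main new step, which attaches linear
recurrence sequences to a backward orbit. Algorithms~\ref{algo:exc}
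and~\ref{algo:all} are described in Section~\ref{sec:all}, where
Theorem~\ref{thm:char} is also proved, and Algorithm~\ref{algo:fast} in
Section~\ref{sec:fast}.

\section{Determination of the relations between Mahler functions}
\label{sec:fun}

Linear algebra over $\kk$ and $\kk(z)$, including iterated matrix products,
takes polynomial time. Hence so does the computation of polynomially many
coefficients of $\f$, which solve a triangular linear system. This supplies the
initial terms for all the auxiliary systems below. Several systems with the
same base are combined by taking their direct sum.

Call a solution $\g=(g_1,\ldots,g_m)^{\mathsf T}$ of a system \eqref{sys}
\emph{reduced} if $g_1=1$ and the $g_i$ are linearly independent over $\kk(z)$.
Since their coefficients lie in $\kk$, they are then independent over $\Q(z)$.

\begin{algo}\label{algo:lin}
Given a solution $\f$ of \eqref{sys}, one can compute in polynomial time a
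basis of the $\kk(z)$-linear relations between its coordinates, as well as a
reduced solution $\g$ of a system of type \eqref{sys} and a matrix $W$ over
$\kk(z)$ such that $\f=W\g$.
\end{algo}

That the relations are generated in bounded degree is known from
\cite[Th.~6.1]{AF17}. We replace the zero estimate used there by a computation
with section operators, modelled on Sch\"utzenberger's minimization of weighted
automata \cite{Sc}.

\begin{proof}[Description of Algorithm~\ref{algo:lin}]
Let $d$ be the largest degree occurring in $B$ and $b$, and let
$\delta=\lfloor d/(q-1)\rfloor$. For a polynomial row vector $w$, define
polynomial row vectors $T_0w,\ldots,T_{q-1}w$ by
\begin{equation}\label{sections}
wB=\sum_{j=0}^{q-1}z^j\sigma(T_jw).
\end{equation}
The $T_j$ are $\kk$-linear and $\deg T_jw\leq(\deg w+d)/q$. They therefore
preserve the space $E$ of vectors of degree at most $\delta$. Moreover,
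\begin{equation}\label{split}
b\cdot w\f=\sum_{j=0}^{q-1}z^j\sigma\bigl((T_jw)\f\bigr),
\end{equation}
so that $w$ is a relation if and only if all the $T_jw$ are.

Let $R_e$ be the $\kk(z)$-span of the polynomial relations of degree at most
$e$. If $e>\delta$, then $(e+d)/q<e$, and by \eqref{sections} the space $R_eB$
lies in the $\kk(z)$-span of $\sigma(R_{e-1})$. As $B$ is invertible,
$\dim R_e\leq\dim R_{e-1}$. Thus the relations lying in $E$ span all relations.

We claim that the relations in $E$ form the largest subspace of
$E_0=\{w\in E:\ord_0(w\f)>\nu\}$ that is stable under all the $T_j$. They do
form a stable subspace. Suppose that a stable subspace of $E_0$ contains a
vector $w$ with $w\f\neq0$, and choose $w$ in it with $v=\ord_0(w\f)$ minimal.
Then \eqref{split} gives $\nu+v\geq qv$, which contradicts $v>\nu$.

This subspace is computed through its annihilator. Start with a basis of the
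span of the $\nu+1$ linear forms that define $E_0$. Compose each retained form
with each $T_j$, and retain the result if it is independent of the forms
already retained. Only indices $j\leq\delta+d$ matter, since the other $T_j$
vanish on $E$. At most $\dim E=n(\delta+1)$ forms are retained, and each is an
initial form composed with at most $\dim E$ operators. The time is therefore
polynomial.

For the second assertion, first adjoin the coordinate $1$ to $\f$. Knowing the
relations, extract from the coordinates a basis $\g=\Pi\f$ of their span, with
$g_1=1$. Cramer's rule gives $\f=W\g$, where the numerators and a common
denominator of $W$ have degree at most $n\delta$. Then $\g=A'\sigma\g$ with
$A'=\Pi A\,\sigma(W)$. This matrix has polynomial size because
$qn\delta\leq2nd$. It is invertible because $wA'=0$ implies $w\g=0$.
\end{proof}

The following lemma is essentially contained in \cite[Th.~1.9, 1.10]{AF17}.

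\begin{lem}\label{lem:eval}
Let $\g=A\sigma\g$ be reduced, let $w$ be a row vector over $\Q(z)$, and let
$\alpha\in\D$ and $k\geq0$ be such that $\beta=\alpha^{q^k}$ is regular. Then
$w\g$ is defined at $\alpha$ if and only if $wA_k$ is. In that case its value
is $(wA_k)(\alpha)\,\g(\beta)$.
\end{lem}

\begin{proof}
We may assume $w\neq0$. We have $w\g=wA_k\,\sigma^k\g$. Let $c$ be the leading
coefficient of the Laurent expansion of $wA_k$ at $\alpha$. It is a nonzero
algebraic vector, so $c\,\g(\beta)\neq0$ by the lifting theorem. Hence $w\g$
and $wA_k$ have the same order at $\alpha$.
\end{proof}

\subsection{Determination of the algebraic relations}

This subsection is needed only for $\kappa$ and the sets $\mathcal A_t$. It
adapts to Mahler systems the strategy of Compoint and Singer \cite{CS},
Hrushovski \cite{Hr} and Feng \cite{Fe}: the identity component of a Galois
group has bounded complexity apart from a torus, and this torus is read off
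from equations of order one. The use of such methods for Mahler functions is
suggested in \cite[\S3]{AF24}.

\begin{algo}\label{algo:alg}
Given a solution $\f$ of \eqref{sys}, one can compute generators of the ideal
$\mathfrak I=\{P\in\Q(z)[X]:P(\f)=0\}$.
\end{algo}

Let $\FF=\bigcup_j\Q(z^{1/j})$, a subfield of the field $\mathbf P$ of Puiseux
series over $\Q$. For $Q\geq2$, the substitution $\tau:z\mapsto z^Q$ is an
automorphism of both fields, with fixed field $\Q$. Roques \cite{Ro} proved
that $\tau$ does not extend to an automorphism of any proper finite extension
of $\FF$. Part (a) of the next lemma is a crude form of the results of
\cite{CDDM}.

\begin{lem}\label{lem:lines}
\textup{(a)} Given $M\in\mathrm{GL}_m(\Q(z))$, one can compute a finite set
$\Lambda\subset\FF^\times$ such that every line of $\FF^m$ stable under
$w\mapsto M\tau w$ has a generator $w$ with $M\tau w=\lambda w$ and
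$\lambda\in\Lambda$.

\textup{(b)} Given $\lambda_1,\ldots,\lambda_l\in\FF^\times$, one can compute
the lattice of those $e\in\mathbb Z^l$ for which
$\prod\lambda_i^{e_i}=a/\tau a$ for some $a\in\FF^\times$.
\end{lem}

\begin{proof}
Any $\lambda\in\FF^\times$ can be written as $c_\lambda z^\epsilon\mu$ with
$c_\lambda\in\Q^\times$ and $\mu(0)=1$. The Puiseux series
$y_\lambda=z^{-\epsilon/(Q-1)}\prod_{k\geq0}\tau^k\mu$ then satisfies
$\lambda\,\tau y_\lambda=c_\lambda y_\lambda$.

(a) If $M\tau w=\lambda w$, then $u=y_\lambda w$ satisfies
$M\tau u=c_\lambda u$. Put $J=\prod_{i=1}^m(Q^i-1)$ and $x=z^{1/J}$. The part
$u'$ of $u$ whose exponents lie outside $J^{-1}\mathbb Z[1/Q]$ satisfies the
same system. A nonzero coordinate of $u'$ would satisfy a homogeneous linear
$\tau$-equation of order at most $m$ over $\Q(z)$. Two terms of that equation
would have the same valuation, forcing the valuation of the coordinate into
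$J^{-1}\mathbb Z[1/Q]$. Hence $u'=0$, and iterating $u=c_\lambda^{-1}M\tau u$
shows that $u\in\Q((x))^m$. The line is thus defined over
$\FF\cap\Q((x))=\Q(x)$, and we may choose $w$ with coprime coordinates in
$\Q[x]$.

Write $M=B/b$ with $B$ and $b$ polynomial, and put $p=b\lambda$. Then
\[
B\tau w=pw,\qquad(\det B/p)\,\tau w=\adj(B)\,w.
\]
The coordinates of $w$ are coprime, and so are those of $\tau w$. Hence $p$ is
a polynomial dividing $\det B$, and $(Q-1)\deg w\leq\deg\adj(B)$. For each
monic divisor $p_0$ of $\det B$, consider the linear maps
$w\mapsto B\tau w-cp_0w$ on vectors of this bounded degree. Since
$w\mapsto p_0w$ is injective, only finitely many constants $c$ give a nonzero
kernel, and they are found from the maximal minors. Let $\Lambda$ consist of
the resulting elements $cp_0/b$.

(b) Choose $x=z^{1/j}$ such that all $\lambda_i$ lie in $\Q(x)$, and put
$\lambda=\prod\lambda_i^{e_i}$. If $\lambda=a/\tau a$, then $c_\lambda=1$ and
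$a$ is a constant multiple of $y_\lambda$. So $a$ is a rational power of $x$
times some $a_0\in\Q(x)$. It follows that $e$ belongs to the lattice if and
only if $\prod c_{\lambda_i}^{e_i}=1$ and there is $a_0\in\Q(x)^\times$ with
\begin{equation}\label{div}
\ord_\xi\lambda=\ord_\xi a_0-\ord_{\xi^Q}a_0
\quad\text{for all }\xi\in\Q^\times,
\end{equation}
orders being taken in the variable $x$. The multiplicative relations between
given algebraic numbers are computable \cite{Ma}.

To solve \eqref{div}, let $S$ and $S_0$ be the sets of nonzero zeros and poles
of the $\lambda_i$ and of $a_0$, respectively. All $Q$th roots of elements of
$S_0$ lie in $S_0\cup S$, whence $|S_0|\leq|S|$. Every element of $S_0$ has the
form $\xi^{Q^k}$ with $\xi\in S$ and $1\leq k\leq|S|$, since otherwise its
$Q^{|S|}$ roots of order $Q^{|S|}$ would all lie in $S_0$. So $S_0$ lies in a
known finite set, and \eqref{div} is a finite linear system over $\mathbb Z$ in
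$e$ and the orders of $a_0$.
\end{proof}

\begin{proof}[Description of Algorithm~\ref{algo:alg}]
As $\Q(z)(\f)/\Q(z)$ is regular, $\mathfrak I$ generates a prime ideal over
$\overline\FF$, and it generates the ideal of relations of $\f$ over $\FF$. Let
$\mathcal V\subset\overline\FF{}^n$ be its zero set. It is enough to compute a
bound $D$ for the degree of $\mathcal V$. Indeed, $\mathcal V$ is then cut out
by polynomials of degree at most $D$ \cite[Prop.~3]{He}. So $\mathfrak I$ is
the radical of the ideal generated by the relations of degree at most $D$, and
Algorithm~\ref{algo:lin} applied to $(1,\f)^{\otimes D}$ finds these.

\emph{Reduction to an orbit.}
We use the Picard--Vessiot theory of \cite[Ch.~1]{vdPS}. Let
$R=\FF[Y,\det Y^{-1}]$, with $Y=A\sigma Y$, be a Picard--Vessiot ring, and let
$G\subset\mathrm{GL}_n(\Q)$ be its Galois group. The ring $R$ is reduced and
$\sigma$-simple, its constants are $\Q$, and $\operatorname{Spec}R$ is a
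$G$-torsor. The quotient of $R\otimes_\FF\mathbf P$ by a maximal $\sigma$-ideal
contains $R$. It is a Picard--Vessiot ring over $\mathbf P$, so its constants
are also $\Q$. Hence $\f=Yv$ with $v\in\Q^n$. Up to a linear change of
coordinates over $\overline\FF$, the variety $\mathcal V$ is therefore
$\overline{Gv}$. Being irreducible, it equals $\overline{G^\circ v}$.

By the Levi decomposition, $G^\circ=H\mathbb T$, where $H$ is generated by
one-parameter unipotent subgroups and the torus $\mathbb T$ is the connected
centre of a Levi subgroup. We shall compute a finite list of diagonal tori, one
of which is conjugate to $\mathbb T$.

\emph{The characters of $\mathbb T$.}
On each composition factor of the $G$-module $\Q^n$, the unipotent radical acts
trivially. The radical of $G^\circ$ thus acts through $\mathbb T$, and $G$
permutes its weight spaces. There are at most $n$ such spaces in all. They are
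all preserved by a normal subgroup $G_1\supset G^\circ$ of index at most $n!$.
So there is a $G_1$-stable flag $0=V_0\subset V_1\subset\cdots\subset V_l=\Q^n$
such that $\mathbb T$ acts by scalars on each $V_i/V_{i-1}$. Put
$t_i=\dim V_i$, and let $\chi_i$ be the determinant character of $G_1$ on
$V_i$. Up to conjugacy, $\mathbb T$ is determined by the $t_i$ and by the
$\mathbb Q$-span of those $e\in\mathbb Z^l$ for which $\prod\chi_i^{e_i}$ is
trivial on $\mathbb T$. Since characters are trivial on $H$, this condition
means that $\prod\chi_i^{e_i}$ has finite order on $G_1$.

\emph{Equations of order one.}
Put $s=(n!)!$ and $\tau=\sigma^s$. The algebra $R^{G_1}$ is a product of at
most $n!$ finite extensions of $\FF$, which $\sigma$ permutes. Each is stable
under $\tau$, hence equals $\FF$ by Roques's result. Choosing one of them gives
a $\tau$-stable direct factor $R_1$ of $R$ such that
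$Z=\operatorname{Spec}R_1$ is a $G_1$-torsor over $\FF$.

Let $u_i$ span $\ext^{t_i}V_i$. The line through $(\ext^{t_i}y)u_i$ is the same
for all $y\in Z(\overline\FF)$, so it is defined over $\FF$. Thus
$(\ext^{t_i}Y)u_i=\eta_iw_i$ over $R_1$, where $w_i$ has coordinates in $\FF$
and $\eta_i$ is a unit of $R_1$ on which $G_1$ acts by $\chi_i$. From
$Y=A_s\tau Y$ we obtain
\[
(\ext^{t_i}A_s)\,\tau w_i=\lambda_iw_i,\qquad
\lambda_i=\eta_i/\tau\eta_i\in\FF^\times.
\]
By Lemma~\ref{lem:lines}(a), we may scale the $w_i$ so that the $\lambda_i$ lie
in a computable finite set.

Let $\eta=\prod\eta_i^{e_i}$. If $\prod\chi_i^{e_i}=1$, then
$\eta\in\FF^\times$ and $\prod\lambda_i^{e_i}=\eta/\tau\eta$. Conversely,
suppose that $\prod\lambda_i^{e_i}=a/\tau a$ with $a\in\FF^\times$. Then
$\eta/a$, viewed in $R$, is fixed by $\tau$. It is a root of
$\prod_{k<s}(X-\sigma^k(\eta/a))$, whose coefficients are constants. So
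$\eta/a$ takes finitely many values on $Z$, and $\prod\chi_i^{e_i}$ has finite
order. The $\mathbb Q$-space that determines $\mathbb T$ is therefore spanned
by the lattice of Lemma~\ref{lem:lines}(b). Running through the finitely many
possible $(t_i,\lambda_i)_{i\leq l}$ gives the required list of tori.

\emph{The degree bound.}
The orbit $\mathbb Tv$ is now parametrized by Laurent polynomials in at most
$n$ variables whose degrees have a known bound. A one-parameter unipotent
subgroup is parametrized by polynomials of degree less than $n$. Start from
$\overline{\mathbb Tv}$. As long as some one-parameter unipotent subgroup of
$H$ does not preserve the current variety, apply it and take the closure. The
variety stays irreducible and its dimension grows, so we reach
$\overline{G^\circ v}$ in at most $n$ steps. Hence $\mathcal V$ is the closure
of the image of a rational map of degree at most $\Delta$, with $\Delta$
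computable. By B\'ezout's theorem we may take $D=\Delta^n$.
\end{proof}

\section{Determination of poles along a backward orbit}\label{sec:orbit}

For $\beta\in\D$, let $\Orb(\beta)$ be the set of those $\alpha$ for which
$\alpha^{q^k}=\beta$ for some $k\geq0$. This $k$ is unique, and we call it the
\emph{level} of $\alpha$. We first recall a standard consequence of Capelli's
theorem.

\begin{lem}\label{lem:kummer}
Let $\beta\in\kk\cap\D$. One can compute arbitrarily large integers $\ell$ such
that, for every $\gamma\in\Orb(\beta)$ of level $\ell$ and every $k\geq0$, the
polynomial $z^{q^k}-\gamma$ is irreducible over $\kk(\gamma)$.
\end{lem}

\begin{proof}
The number $n_k$ of irreducible factors of $z^{q^k}-\beta$ over $\kk$ is
nondecreasing in $k$. The constant term of a monic factor of degree $e\geq1$
has height $e\,h(\beta)/q^k>0$. By \eqref{height}, it follows that
$n_k\leq(6[\kk:\mathbb Q])^3h(\beta)$. By factoring we can thus find
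arbitrarily large $\ell$ with $n_\ell=n_{\ell+2}$.

Let $\gamma$ have level $\ell$ and minimal polynomial $p$ over $\kk$. Then
$p(z^{q^2})$ is irreducible over $\kk$, so $z^{q^2}-\gamma$ is irreducible over
$\kk(\gamma)$. Therefore $\gamma$ is not a power in $\kk(\gamma)$ with prime
exponent dividing $q$, and $\gamma\notin-4\kk(\gamma)^4$ if $q$ is even. By
Capelli's theorem \cite[VI, Th.~9.1]{La}, these conditions imply that all the
$z^{q^k}-\gamma$ are irreducible.
\end{proof}

\begin{prop}\label{prop:key}
Let $\beta\in\kk\cap\D$. Let $V$, $M$, $C$ be matrices over $\kk(z)$ of
compatible sizes, with $M$ square, and put $\Phi_k=VM_k\,\sigma^k(C)$. One can
compute an integer $\ell$ and, for each $\gamma\in\Orb(\beta)$ of level $\ell$,
a linear recurrence sequence $(u_k)_{k\geq0}$ of rational numbers such that,
whenever $\alpha^{q^k}=\gamma$,
\[
\Phi_{k+\ell}\text{ has no pole at }\alpha\iff u_k=0.
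\]
\end{prop}

\begin{proof}
Let $b$ be a common denominator of $V$ and $M$. Take $\ell$ as in
Lemma~\ref{lem:kummer}, larger than the level of every root of $b$ that lies in
$\Orb(\beta)$. Put $U=bV$, $B=bM$ and $C'=M_\ell\,\sigma^\ell(C)$. Let $\gamma$
have level $\ell$, and let $\alpha^{q^k}=\gamma$. Since $b$ vanishes at none of
$\alpha,\alpha^q,\ldots,\alpha^{q^k}$, the matrix $\Phi_{k+\ell}$ has a pole at
$\alpha$ if and only if $UB_k\,\sigma^k(C')$ does.

Let $E$ be the space of matrices over $\kk[z]$ of the same size as $U$ and of
degree at most $\max(\deg U,\deg B)$. The operators $T_j$ attached to $B$ by
\eqref{sections} act on $E$, row by row. For an integer
$j=j_0+j_1q+\cdots+j_{k-1}q^{k-1}$ with digits $0\leq j_i<q$, put
$U_{k,j}=T_{j_{k-1}}\cdots T_{j_0}U\in E$. Iterating \eqref{sections} gives
\begin{equation}\label{expand}
UB_k\,\sigma^k(C')=\sum_{0\leq j<q^k}z^j\,(U_{k,j}C')(z^{q^k}).
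\end{equation}

For any $\phi_j\in\kk(z)$, not all zero, we have
\begin{equation}\label{order}
\ord_\alpha\sum_{0\leq j<q^k}z^j\phi_j(z^{q^k})=\min_j\,\ord_\gamma\phi_j.
\end{equation}
To see this, call the minimum $e$ and divide the sum by $(z^{q^k}-\gamma)^e$,
which has order $e$ at $\alpha$. The quotient takes at $\alpha$ the value
$\sum c_j\alpha^j$, where the $c_j\in\kk(\gamma)$ are not all zero. This value
is nonzero because $\alpha$ has degree $q^k$ over $\kk(\gamma)$.

Let $E_\gamma$ be the subspace of those $X\in E$ for which $XC'$ has no pole at
$\gamma$. By \eqref{expand} and \eqref{order}, $\Phi_{k+\ell}$ has no pole at
$\alpha$ if and only if $U_{k,j}\in E_\gamma$ for all $j<q^k$.

We merge these $q^k$ conditions by a sum of squares, a familiar device for
weighted automata. Choose a basis of $E$ over $\mathbb Q$. The $U_{k,j}$ become
rational column vectors, the $T_j$ become rational matrices, and $E_\gamma$ is
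the kernel of a computable rational matrix $L$. Put
\[
X_k=\sum_{j<q^k}U_{k,j}U_{k,j}^{\mathsf T},\qquad
u_k=\operatorname{tr}(LX_kL^{\mathsf T})=\sum_{j<q^k}\|LU_{k,j}\|^2.
\]
Then $u_k=0$ exactly when all the $U_{k,j}$ lie in $E_\gamma$. Finally,
$X_{k+1}=\sum_{j<q}T_jX_kT_j^{\mathsf T}$ is the image of $X_k$ under a linear
map that does not depend on $k$. The characteristic polynomial of this map
gives a linear recurrence for $(u_k)$.
\end{proof}

\section{Description of Algorithms \ref{algo:exc} and \ref{algo:all}}
\label{sec:all}

In \eqref{arith} one can replace $s$ by any of its multiples, at the cost of
enlarging $\Gamma$. A finite union of $q$-arithmetic sets is therefore
$q$-arithmetic, and can be computed from them.

\begin{proof}[Description of Algorithm~\ref{algo:all}]
Algorithm~\ref{algo:lin} provides a reduced solution $\g=A\sigma\g$, of size
$m$, and a matrix $W$ with $(f_1,\ldots,f_r)^{\mathsf T}=W\g$. The rank of $W$
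is $\rho$. Algorithm~\ref{algo:alg} and elimination give $\kappa$ and
generators of
\[
\mathfrak J=\{P\in\Q[z,X_1,\ldots,X_m]:P(z,\g)=0\}.
\]
They also let us number the $f_i$ so that $f_1,\ldots,f_\kappa$ are
algebraically independent over $\Q(z)$. By the lifting theorem, the ideal of
relations of $\g(\alpha)$ at a regular point is obtained by setting $z=\alpha$
in $\mathfrak J$.

\emph{Step 1: reduction to finitely many backward orbits.}
Let $\mathcal X\subset\mathbb A^{1+m}$ be the zero set of $\mathfrak J$, and
let $W'$ consist of the first $\kappa$ rows of $W$. The map
$(z,x)\mapsto(z,W'(z)x)$ from $\mathcal X$ to $\mathbb A^{1+\kappa}$, defined
away from the poles of $W$, is dominant. By elimination we find a polynomial
$p(z,y)\neq0$ such that its image contains all points with $p(z,y)\neq0$. Let
$S\subset\D$ be the finite set of those $\xi$ at which $W$, $A$ or $A^{-1}$ has
a pole, or $W(\xi)$ has rank less than $\rho$, or $p(\xi,y)$ vanishes
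identically.

Suppose that no $\alpha^{q^k}$, $k\geq0$, lies in $S$. Then $\alpha$ is
regular, the $f_i$ are defined at $\alpha$, and $\rho(\alpha)=\rho$. If a
polynomial $P$ vanishes at $(f_1(\alpha),\ldots,f_\kappa(\alpha))$, then
$P(W'(\alpha)x)$ vanishes on the whole fibre of $\mathcal X$ over $\alpha$, by
the lifting theorem. Hence $P$ vanishes wherever $p(\alpha,y)\neq0$, and $P=0$.
Thus $\kappa(\alpha)=\kappa$, and $\alpha$ lies in none of the sets we seek.

For each $\xi\in S$, choose an iterate $\beta=\xi^{q^j}$ of smaller modulus
than all the points of $S$. It is regular. Our sets are contained in the union
of these finitely many $\Orb(\beta)$, so it suffices to treat one of them.

\emph{Step 2: the conditions are linear in an exterior power.}
Put $\theta=\g(\beta)$, and let $\alpha\in\Orb(\beta)$ have level $k$. By
Lemma~\ref{lem:eval}, the $f_i$ are all defined at $\alpha$ if and only if
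$WA_k$ is. Their values then form the vector $\Theta\theta$, where
$\Theta=(WA_k)(\alpha)$. The coordinates of $\theta$ are linearly independent
over $\Q$, so
\[
\rho(\alpha)<t\iff\ext^t\Theta=0.
\]

For the transcendence degree, we use the K\"ahler differentials of $\Q(\theta)$
over $\Q$. For $J=\{j_1<\cdots<j_t\}\subset\{1,\ldots,m\}$, put
$\omega_J=d\theta_{j_1}\wedge\cdots\wedge d\theta_{j_t}$. Let $\Omega$ be a
matrix over $\Q$ whose left kernel is the space of $\Q$-linear relations
between the $\omega_J$. It can be computed. Indeed, we know generators of the
prime ideal of $\theta$, and their Jacobian matrix presents the space of
differentials. We can thus write the $\omega_J$ in a basis over $\Q(\theta)$,
clear denominators, and compare normal forms modulo that ideal.

In characteristic zero, $t$ elements are algebraically dependent if and only if
the wedge product of their differentials vanishes. The entries of $\Theta$ are
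algebraic, so the wedge products of $t$ of the differentials $d(f_i(\alpha))$
are the coordinates of $(\ext^t\Theta)(\omega_J)_J$. Therefore
\[
\kappa(\alpha)<t\iff(\ext^t\Theta)\,\Omega=0.
\]
The matrix $\Omega$ depends on $\beta$ and $t$, but not on $\alpha$.

\emph{Step 3: passage to recurrence sequences.}
Let $\mathcal E$ be $\mathcal A_t$ or $\mathcal L_t$. In the second case, take
for $\Omega$ the identity matrix. Enlarge $\kk$ so that it contains $\beta$ and
the entries of $\Omega$, and form the block diagonal matrices
\[
V=W\oplus\ext^tW,\qquad M=A\oplus\ext^tA,\qquad
C=I_m\oplus\frac{\Omega}{z-\beta}.
\]
In the notation of Proposition~\ref{prop:key},
\[
\Phi_k=WA_k\oplus\frac{\ext^t(WA_k)\,\Omega}{z^{q^k}-\beta}.
\]
By Step 2, a point of level $k$ lies in $\mathcal E$ if and only if it is not a
pole of $\Phi_k$.

Apply Proposition~\ref{prop:key}. The finitely many points of level less than
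$\ell$ are tested directly. For each $\gamma$ of level $\ell$, we obtain a
linear recurrence sequence $(u_k)$ with
\[
\mathcal E\cap\Orb(\gamma)=
\{\alpha:\alpha^{q^k}=\gamma\text{ for some $k$ such that }u_k=0\}.
\]
A progression $a+s\mathbb N$ of zeros contributes the set of $\alpha$ such that
some $\alpha^{q^{sk}}$ is a $q^a$th root of $\gamma$. The finitely many
remaining zeros contribute a finite set. Thus $\mathcal E$ is $q$-arithmetic by
the classical Skolem--Mahler--Lech theorem. We obtain $s$ and $\Gamma$ from
\cite{BeM}, and $F$ from (S).

For the poles of the $f_i$, take $V=W$, $M=A$ and $C=I_m$, and use the set
$\{k:u_k\neq0\}$ instead. It is again a union of a finite set and finitely many
progressions, and (S) computes it.
\end{proof}

\begin{proof}[Description of Algorithm~\ref{algo:exc}]
Algorithm~\ref{algo:lin} decides whether $1$ and $f$ are linearly dependent
over $\kk(z)$, that is, whether $f$ is rational. If it is not, then $\Exc(f)$
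is the set $\mathcal L_2$ attached to the pair $(1,f)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
We have just seen that $\Exc(f)$ is $q$-arithmetic. Conversely, let
$\mathcal E$ be given by \eqref{arith}, and put
\[
a(z)=(1-z)\prod_{\gamma\in\Gamma}(1-z/\gamma),\qquad
P(z)=\prod_{k\geq0}a(z^{q^{sk}}).
\]
Then $P(z)=a(z)P(z^{q^s})$. Comparing orders at $z=1$ shows that $P$ is not
rational. Its zeros in $\D$ form the second set in \eqref{arith}. All other
points of $\D$ are regular for the $q^s$-Mahler system with matrix
$\operatorname{diag}(1,a)$ satisfied by $(1,P)$, so $P$ takes transcendental
values at them. Hence $f=P\prod_{\xi\in F}(z-\xi)$ is an irrational $q$-Mahler
function with $\Exc(f)=\mathcal E$.
\end{proof}

We now show that arbitrary recurrence sequences occur in this problem.

\begin{prop}\label{prop:skolem}
Let $(u_k)$ be a nonzero linear recurrence sequence of rational numbers whose
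characteristic polynomial does not vanish at $0$. Then
\[
f(z)=\sum_{k\geq0}u_kz^{q^k}\prod_{j\geq0,\,j\neq k}(1-2z^{q^j})
\]
is an irrational $q$-Mahler function, given by an explicit system, and
\[
\Exc(f)=\{\alpha:\alpha^{q^k}=1/2\text{ for some $k$ such that }u_k=0\}.
\]
\end{prop}

\begin{proof}
Let $n$ be the order of the minimal recurrence, $M$ its companion matrix, and
$v_k=(u_k,\ldots,u_{k+n-1})^{\mathsf T}=M^kv_0$. By minimality the $v_k$ span
$\mathbb Q^n$. Since $M$ is invertible, so does every tail of this sequence.
Put $P=\prod_{j\geq0}(1-2z^{q^j})$, and define $\f$ by the same formula as $f$,
with $v_k$ in place of $u_k$. These functions are holomorphic in the unit disc,
$f$ is the first coordinate of $\f$, and
\[
P=(1-2z)\,\sigma P,\qquad\f=z\,v_0\,\sigma P+(1-2z)M\,\sigma\f.
\]
So $(1,P,\f)$ solves a system \eqref{sys} for which all points of $\D$ outside
$\Orb(1/2)$ are regular.

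The function $P$ has infinitely many zeros, so it is irrational. By the lifting
theorem applied to $(1,P)$, the number $P(2^{-q})$ is transcendental. If
$\alpha^{q^k}=1/2$, then
\begin{equation}\label{special}
P(\alpha)=0,\qquad\f(\alpha)=c_\alpha P(2^{-q})\,v_k,\qquad
c_\alpha=\tfrac12\prod_{j<k}(1-2\alpha^{q^j})\in\Q^\times.
\end{equation}
At such a point, $f(\alpha)$ is thus algebraic if and only if $u_k=0$.

By the lifting theorem, it remains only to prove that $1$, $P$ and the
coordinates of $\f$ are linearly independent over $\Q(z)$. Consider a relation
$a_0+a_1P+w\f=0$ with polynomial coefficients. By \eqref{special}, the
polynomials $a_0$ and $wv_k$ vanish at all $q^k$ points of level $k$. For large
$k$ they are therefore zero. Hence $a_0=0$ and $w=0$, and then $a_1=0$.
\end{proof}

\begin{rem}
After finitely many terms are discarded, every recurrence sequence is zero or
satisfies the hypothesis of Proposition~\ref{prop:skolem}. So
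Algorithm~\ref{algo:exc}, for any one value of $q$, implies (S). The
construction takes polynomial time. By \cite{BP}, it is therefore NP-hard to
decide whether $\Exc(f)$ is nonempty, whereas Algorithm~\ref{algo:fast} tests
any given point in polynomial time. We claim no upper bound for the running
time of Algorithms~\ref{algo:exc} and~\ref{algo:all}.
\end{rem}

\section{Description of Algorithm \ref{algo:fast}}\label{sec:fast}

Call $(q,\alpha)$ and $(q',\alpha')$ \emph{equivalent} if $q,q'$ are
multiplicatively dependent and $\alpha,\alpha'$ are multiplicatively dependent.
Let $\mathbf M_{q,\alpha}$ be the $\Q$-algebra of values at $\alpha$ of the
$q$-Mahler functions defined there. Adamczewski and Faverjon
\cite[Th.~1.1]{AF26} prove that, for pairwise inequivalent pairs, each of these
algebras is linearly disjoint over $\Q$ from the algebra generated by the
others. We need this only in Step~3, and not at all in the setting of
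\cite{AF18}. Step~2 is a quantitative form of reductions that they also use.

\begin{proof}[Description of Algorithm~\ref{algo:fast}]
Put $D=[\kk:\mathbb Q]$.

\emph{Step 1: one base and one point.}
Suppose that we are given $\kk(z)$-linear combinations of the coordinates of a
solution of \eqref{sys}, and a point $\gamma\in\kk\cap\D$. By
Algorithm~\ref{algo:lin}, write them as $W\g$, where $\g=A\sigma\g$ is reduced
and $A=B/b$. Compute a bound $H\geq1$, of polynomial magnitude, for the heights
of the roots of $b\det B$. Let $\ell$ be the least integer with
$q^\ell>(6D)^3H$. By \eqref{height}, $h(\gamma^{q^k})>H$ for all $k\geq\ell$,
so $\beta=\gamma^{q^\ell}$ is regular.

The product $WA_\ell$ involves only matrices $A(z^{q^k})$ with
$q^k\leq(6D)^3H$. It is thus computed in polynomial time, and $\beta$ itself is
never computed. By Lemma~\ref{lem:eval}, this product shows which of the given
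functions have a pole at $\gamma$. It also expresses the values of the others,
with coefficients in $\kk$, in terms of the $\Q$-linearly independent numbers
$1,g_2(\beta),\ldots,g_m(\beta)$, which belong to $\mathbf M_{q,\gamma}$.

\emph{Step 2: one equivalence class.}
Write $q_i=p_i^{e_i}$, where $p_i$ is not a perfect power. Two bases are
dependent exactly when they have the same $p_i$. If $\f$ solves a system with
base $p^e$ and matrix $A$, then $(\f(z),\f(z^p),\ldots,\f(z^{p^{e-1}}))$ solves
a system with base $p$. Its matrix is block cyclic, with nonzero blocks
$A,I,\ldots,I$. Since $e_i\leq N$, we may replace each $q_i$ by $p_i$.

Pairwise dependent points $\alpha_i$ generate a group that is infinite cyclic
modulo torsion. Hence
\[
\alpha_i=\zeta_i\gamma^{a_i},
\]
where $\gamma\in\kk\cap\D$, the $a_i$ are positive integers with greatest
common divisor $1$, and the $\zeta_i\in\kk$ are roots of unity. The order of
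$\zeta_i$ is at most $2D^2$, and \eqref{height} gives
$a_i\leq(6D)^3h(\alpha_i)=N^{O(1)}$. We can therefore find the classes and the
ratios $a_i/a_j$ by testing polynomially many products
$\alpha_i^u\alpha_j^{-v}$ for being roots of unity. This gives the $a_i$.
Euclid's algorithm on the $a_i$, mirrored multiplicatively on the $\alpha_i$,
then produces a suitable $\gamma$, and with it the $\zeta_i$. All this takes
polynomial time.

Fix a class, with base $p$, and one of its members, with system
$\f(z)=A(z)\f(z^p)$ and point $\zeta\gamma^a$. We must bring $\f(\zeta z^a)$
into the form required in Step~1. Let $\omega$ be the order of $\zeta$ and put
$j=\lfloor\log_2\omega\rfloor$. There is a power $\xi$ of $\zeta$ whose order
$e$ is prime to $p$ and such that $\xi^{p^j}=\zeta^{p^j}$. The vectors
$\f^{(l)}(z)=\f(\xi^lz^a)$, for $l\in\mathbb Z/e\mathbb Z$, satisfy
\[
\f^{(l)}(z)=A(\xi^lz^a)\,\f^{(pl)}(z^p).
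\]
As $l\mapsto pl$ is a permutation, this is a system of type \eqref{sys}, and it
has polynomial size. With $A_j$ formed in base $p$, we have
\[
\f(\zeta z^a)=A_j(\zeta z^a)\,A_j(\xi z^a)^{-1}\,\f^{(1)}(z).
\]
This matrix is computed in time $(p^jN)^{O(1)}$, and
$p^j\leq(2D^2)^{\log_2q}$. We now apply Step~1 at $\gamma$ to the functions
$f_i(\zeta_iz^{a_i})$ of the class. The total time is $N^{O(\log q)}$. If all
the $\alpha_i$ are equal, we take $\gamma=\alpha_1$ and $\zeta_i=1$. Then $j=0$
and the time is $N^{O(1)}$.

\emph{Step 3: several classes.}
For each class, Step~1 expresses the values in terms of a linearly independent
family that contains $1$. The union of these families, with $1$ counted once,
is still linearly independent. Indeed, in a linear relation, the contribution
of one class lies both in its own algebra and in the algebra generated by the
others. By linear disjointness it is algebraic, so it involves only the element
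$1$. We have thus written $1,f_1(\alpha_1),\ldots,f_r(\alpha_r)$ in terms of
linearly independent numbers, by means of an explicit matrix over $\kk$. The
left kernel of this matrix is the required space of relations.
\end{proof}

\begin{rem}\label{rem:long}
Let $q\geq6$ with $q\equiv2\pmod4$, let $f=\prod_{k\geq0}(1-z^{q^k})$, and let
$\zeta$ be a root of unity of order $2^j\geq\log q$. The input formed by $f$
and the points $1/2$ and $\zeta/2$ has size $N=O(2^j)$. As $f(1/2)$ is
transcendental, the only linear relation between $1$, $f(1/2)$ and
$f(\zeta/2)$, up to a scalar, is
\[
f(\zeta/2)=f(1/2)\prod_{k<j}\frac{2^{q^k}-\zeta^{q^k}}{2^{q^k}-1}.
\]
Since $\zeta^{q^{j-1}}=-1$, the last factor has height at least
$q^{j-1}\log2$. The factor of index $k$ has height at most $2q^k\log2$. The
product therefore has height at least $q^{j-1}/3$. So the output has length at
least $N^{c\log q}$ for large $j$, where $c>0$ is absolute.
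\end{rem}

\begin{rem}
Algorithm~\ref{algo:all} also determines $\kappa(\alpha)$ at all points when
the $f_i$ have different bases. By \cite[Th.~1.1]{AF26}, $\kappa(\alpha)$ is
the sum of the transcendence degrees attached to the classes of
multiplicatively dependent bases, and Step~2 reduces each class to one base.
\end{rem}

\begin{thebibliography}{99}

\bibitem{AF17} B. Adamczewski, C. Faverjon, \emph{M\'ethode de Mahler:
relations lin\'eaires, transcendance et applications aux nombres automatiques},
Proc. London Math. Soc. \textbf{115} (2017), 55--90. Numbering as in
arXiv:1508.07158.

\bibitem{AF18} B. Adamczewski, C. Faverjon, \emph{M\'ethode de Mahler,
transcendance et relations lin\'eaires: aspects effectifs}, J. Th\'eor. Nombres
Bordeaux \textbf{30} (2018), 557--573; arXiv:1610.09136.

\bibitem{AF24} B. Adamczewski, C. Faverjon, \emph{Relations alg\'ebriques entre
valeurs de $E$-fonctions ou de $M$-fonctions}, arXiv:2303.05997.

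\bibitem{AF26} B. Adamczewski, C. Faverjon, \emph{Linear disjointness and
values of Mahler $M$-functions}, preprint, 2026, arXiv:2611.12396.

\bibitem{AR} B. Adamczewski, T. Rivoal, \emph{Exceptional values of
$E$-functions at algebraic points}, Bull. London Math. Soc. \textbf{50} (2018),
697--708.

\bibitem{Ba} F. Baccetti, \emph{The Skolem problem in arbitrary order and
positivity for simple recurrences}, preprint, 2026, arXiv:2612.33319.

\bibitem{BeM} J. Berstel, M. Mignotte, \emph{Deux propri\'et\'es d\'ecidables
des suites r\'ecurrentes lin\'eaires}, Bull. Soc. Math. France \textbf{104}
(1976), 175--184.

\bibitem{BM} P. E. Blanksby, H. L. Montgomery, \emph{Algebraic integers near
the unit circle}, Acta Arith. \textbf{18} (1971), 355--369.

\bibitem{BP} V. Blondel, N. Portier, \emph{The presence of a zero in an integer
linear recurrent sequence is NP-hard to decide}, Linear Algebra Appl.
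\textbf{351--352} (2002), 91--98.

\bibitem{CDDM} F. Chyzak, T. Dreyfus, P. Dumas, M. Mezzarobba,
\emph{First-order factors of linear Mahler operators}, J. Symbolic Comput.
(2025).

\bibitem{CS} \'E. Compoint, M. F. Singer, \emph{Computing Galois groups of
completely reducible differential equations}, J. Symbolic Comput. \textbf{28}
(1999), 473--494.

\bibitem{Sk} \emph{Decidability of the Skolem problem for integer linear
recurrence sequences}, preprint, 2026, arXiv:2612.20482.

\bibitem{Fe} R. Feng, \emph{On the computation of the Galois group of linear
difference equations}, Math. Comp. \textbf{87} (2018), 941--965.

\bibitem{FR} S. Fischler, T. Rivoal, \emph{Effective algebraic independence of
values of $E$-functions}, Math. Z. \textbf{305} (2023).

\bibitem{He} J. Heintz, \emph{Definability and fast quantifier elimination in
algebraically closed fields}, Theoret. Comput. Sci. \textbf{24} (1983),
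239--277.

\bibitem{Hr} E. Hrushovski, \emph{Computing the Galois group of a linear
differential equation}, Banach Center Publ. \textbf{58} (2002), 97--138.

\bibitem{La} S. Lang, \emph{Algebra}, revised third edition, Springer, 2002.

\bibitem{Ma} D. Masser, \emph{Linear relations on algebraic groups}, in New
Advances in Transcendence Theory, Cambridge Univ. Press, 1988, 248--262.

\bibitem{Ni} Ku. Nishioka, \emph{New approach in Mahler's method}, J. Reine
Angew. Math. \textbf{407} (1990), 202--219.

\bibitem{Ph} P. Philippon, \emph{Groupes de Galois et nombres automatiques},
J. London Math. Soc. \textbf{92} (2015), 596--614.

\bibitem{vdPS} M. van der Put, M. F. Singer, \emph{Galois Theory of Difference
Equations}, Lecture Notes in Math. 1666, Springer, 1997.

\bibitem{Ro} J. Roques, \emph{On the algebraic relations between Mahler
functions}, Trans. Amer. Math. Soc. \textbf{370} (2018), 321--355.

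\bibitem{Sc} M.-P. Sch\"utzenberger, \emph{On the definition of a family of
automata}, Information and Control \textbf{4} (1961), 245--270.

\end{thebibliography}
\end{document}
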